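# Learning Nash equilibria of distributionally robust games at the non-robust rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimal-transport distributionally robust optimization (DRO) is a game between a decision-maker and nature. We show that, for bounded losses, both players can learn an approximate Nash equilibrium of the population game from $n$ samples. The error is $O(\mathfrak R_n+\sqrt{\log(1/\delta)/n})$, where $\mathfrak R_n$ is the Rademacher complexity of the *non-robust* loss class. The constants are universal, and the transport cost, radius and population are arbitrary. The strategies are obtained by solving the empirical game on random subsamples. In contrast, the usual full-sample solution can have constant error, even for a biaffine loss and a Euclidean Wasserstein ball. The same method determines, up to a universal factor, the minimax statistical error of Lipschitz convex minimization, convex–concave games and monotone variational inequalities in every normed space.

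## 1. Introduction

In optimal-transport DRO, a decision-maker chooses $\theta$, and nature reshapes a reference distribution $P$ within a transport budget to maximize the expected loss. Shafiee, Aolaritei, Dörfler and Kuhn [1] gave conditions under which this game has a Nash equilibrium. For finitely supported $P$ and suitably convex data, they computed one by finite convex programs. They also proposed nature's equilibrium strategy as a source of adversarial examples that work against all models at once.

In applications, the finitely supported distribution is a sample from a population. A decision should be robust on future data, and an attack should apply to future data. How many samples are needed to find an equilibrium of the *population* game?

### Previous results

**The decision-maker.** Guarantees based on Wasserstein convergence of the empirical measure suffer from the curse of dimensionality [2, 9]. Rates of order $n^{-1/2}$ for the robust risk are known in terms of *sup-norm* covering numbers of the loss class [3–6]. Le and Malick [6] allow general continuous costs on a compact space. These covering numbers are infinite for halfspaces with zero–one loss, and exponential in the dimension for norm-bounded linear predictors. Gao [7] bounds the nominal risk using radii of order $n^{-1/2}$. Stochastic gradient methods cover structured convex models [8].

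**Nature.** Least favorable distributions can be computed for discrete reference distributions [1, 10], and neural transport maps have been fitted to extend attacks to new data [11]. We know of no general finite-sample guarantee that a learned attack respects the population budget and is nearly least favorable.

**Adversarial classification.** For binary classification with pointwise perturbation sets, proper learning can be impossible [12]. Montasser [13] recently showed that bagging achieves sample complexity linear in the VC dimension. Hanneke and Shaeiri [14] obtained the optimal realizable and agnostic rates. These theorems concern the learner's side, the zero–one loss, and no shared transport budget.

**Convex problems in general norms.** Mirror descent and its relatives solve stochastic convex programs, games and variational inequalities [15, 16]. Their guarantees are governed by *martingale type* [17], whereas the known statistical lower bounds are governed by *Rademacher type*. Sridharan [18] noted that the two do not match in general, and matched them under additional assumptions on the space. For unit balls of arbitrary norms on $\mathbb R^d$, Carmon, Livni and Yehudayoff [19] obtained the Rademacher sample complexity plus $\tilde O(d/\text{accuracy})$.

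### What is new

1. Both players in optimal-transport DRO can learn an equilibrium at the non-robust Rademacher rate, for every bounded loss, cost and radius (Theorem 1).
2. In every normed space, convex minimization, convex–concave games and monotone variational inequalities are statistically no harder than linear minimization, up to a universal factor (Theorem 2). This closes the gap in [18] and removes the dimension term of [19] by using a different estimator.
3. These rates are optimal in the sense of Proposition 3, and the full-sample DRO solution does not attain them (Proposition 4).

**Credit for ideas.** The proofs use two lemmas about bagging, a method due to Breiman [28]. The stability lemma develops the fixed-witness argument of [13, 14] and uses the forward–backward martingale argument of [21]. See [22] for earlier stability results for bagging. The insertion lemma, which handles nature and the saddle-point problems, is new to our knowledge. The device of inserting a request into a random instance and re-solving appears in online packing [23].

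## 2. Results

### Conventions

Data sets are finite multisets. We write $T+x$ for $T$ with one more copy of $x$, $P_T$ for the empirical distribution, and $\operatorname{avg}_{x\in T}$ for the average with multiplicity. We assume that the rules, selections and suprema below are measurable functions of the data. This is automatic when $P$ has countable support, and no constant depends on the support.

Let $S=(X_1,\dots,X_n)$ be i.i.d. from $P$, with $n=2M$ even. For $I\subseteq[n]$, let $S_I$ be the corresponding multiset. Let $X\sim P$ be a fresh point. We use one subsampling scheme throughout:

> Draw $m$ uniformly from $\{0,\dots,M-1\}$. Let $I$ be a uniformly random $m$-subset of $[n]$, and $J$ a uniformly random $(m+1)$-subset.

The expectations $\mathbb E_I,\mathbb E_J,\mathbb E_X$ are taken with $S$ fixed.

For a bounded function $b:\mathcal U\times\mathcal A\to\mathbb R$, define the Rademacher complexity
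$$
\mathfrak R_n(b)=\sup_{a_1,\dots,a_n\in\mathcal A}\ \mathbb E_\sigma\sup_{u\in\mathcal U}\frac1n\sum_{i=1}^n\sigma_i\,b(u,a_i),
$$
where the $\sigma_i$ are independent uniform signs.

### 2.1 Optimal-transport DRO

Let $\Theta$ be any set, $\mathcal Z$ a measurable space, and $\ell:\Theta\times\mathcal Z\to[0,1]$ a loss, measurable in its second argument. Let $c:\mathcal Z\times\mathcal Z\to[0,\infty]$ be measurable with $c(x,x)=0$, and let $\varepsilon>0$. The ambiguity set is
$$
\mathbb B_\varepsilon(P)=\{\operatorname{Law}(Z):\ X\sim P,\ \mathbb E\,c(Z,X)\le\varepsilon\}.
$$
This covers the transport balls of [1]. Costs with values in $\{0,\infty\}$ give pointwise adversarial perturbations and, as a special case, the non-robust problem.

For a finitely supported distribution $\mu$ on $\Theta$ and a distribution $Q$ on $\mathcal Z$, write $\ell(\mu,Q)$ for the expected loss. Put
$$
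R_P(\mu)=\sup_{Q\in\mathbb B_\varepsilon(P)}\ell(\mu,Q),\qquad \underline\ell(Q)=\inf_{\theta\in\Theta}\ell(\theta,Q).
$$
The pair $(\mu,Q)$ is an *$\eta$-equilibrium for $P$* if $Q\in\mathbb B_\varepsilon(P)$ and $R_P(\mu)-\underline\ell(Q)\le\eta$.

A *solver* assigns to each multiset $T$ a finitely supported distribution $\mu_T$ on $\Theta$. For nonempty $T$, it also assigns a transport plan $(K_T(\cdot\mid x))_{x\in T}$ satisfying
$$
\operatorname{avg}_{x\in T}\int c(z,x)\,K_T(dz\mid x)\le\varepsilon. \tag{1}
$$
Write $Q_T=\operatorname{avg}_{x\in T}K_T(\cdot\mid x)$. We assume no optimality, continuity or stability of the solver. Its average in-sample performances are
$$
v^+=\mathbb E_J\,R_{P_{S_J}}(\mu_{S_J}),\qquad v^-=\mathbb E_J\,\underline\ell(Q_{S_J}).
$$

Fix $\delta\in(0,1)$ and let $\kappa=\sqrt{\log(3/\delta)/n}$. The learned strategies are as follows.

- **The decision-maker** plays $\bar\mu=\mathbb E_I\,\mu_{S_I}$.
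- **Nature**, given a new point $X$, draws $I$, runs the solver on $S_I+X$, and draws $Z'\sim K_{S_I+X}(\cdot\mid X)$. It outputs $Z=Z'$ with probability $\exp(-2\kappa-\kappa\,c(Z',X)/\varepsilon)$, and $Z=X$ otherwise.

Neither rule uses knowledge of $P$. Let $\bar Q$ be the law of $Z$, given $S$, when $X\sim P$.

**Theorem 1.** *For every $\ell,c,\varepsilon,P$ and every solver, the following hold simultaneously with probability at least $1-\delta$:*

- (a) $R_P(\bar\mu)\le v^++8\,\mathfrak R_n(\ell)+22\kappa$;
- (b) $\bar Q\in\mathbb B_\varepsilon(P)$;
- (c) $\underline\ell(\bar Q)\ge v^--4\,\mathfrak R_n(\ell)-4\kappa$.

*In particular, if $(\mu_T,Q_T)$ is an $\eta$-equilibrium for $P_T$ for every nonempty $T$, then on this event $(\bar\mu,\bar Q)$ is an $\eta'$-equilibrium for $P$, where*
$$
\eta'=\eta+12\,\mathfrak R_n(\ell)+26\sqrt{\frac{\log(3/\delta)}{n}}.
$$

**Examples.** For the zero–one loss of a class of VC dimension $d$, the statistical error is $O(\sqrt{(d+\log(1/\delta))/n})$ under every transport cost. For bounded Lipschitz losses of norm-bounded linear predictors on bounded inputs, it is dimension-free. For ReLU networks with bounded Frobenius norms, the width-independent bounds of [24] apply directly.

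**Pure decisions.** If $\Theta$ is convex and $\ell$ is convex in $\theta$, the mean of $\bar\mu$ also satisfies (a), by Jensen's inequality. If the loss is convex in a model's prediction, the same holds for the ensemble prediction. Without convexity, one cannot in general insist on a single $\theta\in\Theta$ [12].

**Certificates and transferability.** Parts (a)–(c) give a data-driven confidence interval for the value of the population game. Part (c) holds against all $\theta$ simultaneously and on fresh data. It is an out-of-sample form of the transferability proposed in [1].

**Computation.** One draw from either strategy takes one solver call on at most $n/2$ atoms. Thus, for bounded losses, the convex programs of [1, §2.2] yield approximate equilibria for any reference distribution that can be sampled. Replacing $\bar\mu$ by an average over $N$ independent subsamples increases $R_P$ by at most $2\mathfrak R_N(\ell^\top)$ in expectation, where $\ell^\top(z,\theta)=\ell(\theta,z)$. This follows by symmetrizing the largest change of the loss over $z$.

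### 2.2 Convex games in normed spaces

Let $W$ be a nonempty bounded convex subset of a normed space $E$, with diameter $D$. Let $B^*$ be the dual unit ball, and put
$$
\mathfrak R_n(W)=\sup_{g_1,\dots,g_n\in B^*}\mathbb E_\sigma\sup_{w\in W}\frac1n\sum_{i=1}^n\sigma_i\langle g_i,w\rangle .
$$
Consider three problems, each described by a function $f(w,w',x)$.

- **(M) Minimization.** The function $h(\cdot,x)$ is convex and 1-Lipschitz, and $f(w,w',x)=h(w,x)-h(w',x)$.
- **(G) Games.** Here $W=W_1\times W_2$ carries the sum of two norms. The function $h(p,q,x)$ is convex in $p$, concave in $q$, and 1-Lipschitz in each. Set $f((p,q),(p',q'),x)=h(p,q',x)-h(p',q,x)$.
- **(V) Variational inequalities.** The operator $F(\cdot,x):W\to B^*$ is monotone and continuous, and $f(w,w',x)=\langle F(w',x),w-w'\rangle$.

The quantity
$$
\operatorname{Gap}_P(w)=\sup_{w'\in W}\mathbb E_X f(w,w',X)
$$
is respectively the excess risk, the duality gap and the Minty gap. The learner knows $h$ or $F$, but not $P$.

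An *$\eta$-solver* returns $w_T\in W$ with $\operatorname{Gap}_{P_T}(w_T)\le\eta$ in cases (M) and (G). In case (V) we require
$$
\sup_{w'\in W}\operatorname{avg}_{x\in T}\langle F(w_T,x),w_T-w'\rangle\le\eta.
$$
The point $w_\varnothing$ is arbitrary. In case (M), such solvers exist for all $\eta>0$. In cases (G) and (V) they exist, for example, when $W$ is compact.

**Theorem 2.** *In each of the three cases, and for any $\eta$-solver, the point $\bar w=\mathbb E_I\,w_{S_I}$ satisfies*
$$
\mathbb E\operatorname{Gap}_P(\bar w)\le\eta+15\,\mathfrak R_n(W).
$$
*With probability at least $1-\delta$,*
$$
\operatorname{Gap}_P(\bar w)\le\eta+15\,\mathfrak R_n(W)+6D\sqrt{\log(1/\delta)/n}.
$$
*Whenever $\eta$-solvers exist for all $\eta>0$, the minimax expected gap, over all instances and finitely supported $P$, lies between $\mathfrak R_n(W)/8$ and $15\,\mathfrak R_n(W)$.*

If $W$ is the unit ball of $E$, then $\mathfrak R_n(W)\to0$ exactly when $E^*$ has nontrivial Rademacher type [26]. This condition therefore characterizes the learnability of convex Lipschitz minimization.

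There are nonreflexive spaces of type 2 [25]. Let $E$ be the dual of one, so that $E^*$ has type 2 by local reflexivity. Theorem 2 then gives the rate $n^{-1/2}$. Yet $E^*$ has no nontrivial martingale type, so no online algorithm has sublinear regret [17].

For the Euclidean unit ball, the theorem says that bagging *any* unregularized empirical minimizer gives expected excess risk at most $15/\sqrt n$. A single empirical minimizer can have constant excess risk [20].

### 2.3 Lower bounds

Call $b:\mathcal U\times\mathcal A\to\mathbb R$ *symmetric* if each $a$ has a partner $a^-$ such that $b(u,a)+b(u,a^-)$ does not depend on $u$. Examples are the binary zero–one loss and linear losses on a symmetric set.

**Proposition 3.** *Let $b$ be bounded and symmetric. Every possibly randomized rule $\hat u$ based on $n$ samples satisfies*
$$
\sup_P\Big(\mathbb E\,b(\hat u,X)-\inf_u\mathbb E\,b(u,X)\Big)\ge\frac{\mathfrak R_n(b)}8,
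$$
*where $P$ ranges over finitely supported distributions on $\mathcal A$.*

The non-robust problem is a special case of DRO. Hence, for symmetric losses, the complexity term in Theorem 1 is optimal among bounds that hold for all costs. Moreover, the statistical error in Theorem 1 is at most $96$ times the non-robust minimax excess risk, plus $26\kappa$.

**Proposition 4.** *For every $n$ and $p\ge1$, there is a DRO instance with the following properties. The sets $\Theta,\mathcal Z$ are compact convex subsets of Euclidean spaces, $c(z,x)=\|z-x\|_2^p$, and $\varepsilon=1$. The loss is biaffine, takes values in $[0,1]$, and has $\mathfrak R_n(\ell)\le1/(2\sqrt n)$. With probability at least $0.99$, every minimizer $\hat\theta$ of $R_{P_S}$ satisfies*
$$
R_P(\hat\theta)\ge\inf_\theta R_P(\theta)+\tfrac1{10}.
$$

## 3. Preliminaries

For a random variable $Y$, write $Y\preceq(\alpha,\beta)$ if
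$$
\mathbb E e^{sY}\le\exp\Big(s\alpha+\frac{s^2\beta^2}{2n}\Big)\quad\text{for all }s\ge0 .
$$
Then $\mathbb EY\le\alpha$, and with probability at least $1-\delta$,
$$
Y\le\alpha+\beta\sqrt{2\log(1/\delta)/n}. \tag{2}
$$
By Jensen's inequality, a convex combination of variables satisfying the same bound satisfies it too. By Hölder's inequality, both parameters add when variables are added. Neither fact requires independence.

The complexity $\mathfrak R_n(b)$ is nonnegative. It does not change if we negate $b$ or add a function of $a$ alone. By Jensen's inequality, it also does not change if we extend either argument to probability distributions.

**Lemma 5.** *Write $\mathfrak R_t=\mathfrak R_t(b)$. The sequence $t\mathfrak R_t$ is nondecreasing. For positive integers $k,t,n$,*
$$
\mathfrak R_{kt}\ge\frac{\mathfrak R_t}{\sqrt{2k}},\qquad \frac1n\sum_{t=1}^n\mathfrak R_t\le4\mathfrak R_n .
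$$

*Proof.* Monotonicity follows by moving the expectation over the last sign inside the supremum.

Next, repeat each of $a_1,\dots,a_t$ exactly $k$ times. The sum of the signs in block $i$ has the law of $\sigma_i\rho_i$, where $\rho_i\ge0$ is independent of $\sigma_i$. Khintchine's inequality gives $\mathbb E\rho_i\ge\sqrt{k/2}$. Moving the expectation over the $\rho_i$ inside the supremum gives $kt\,\mathfrak R_{kt}\ge\sqrt{k/2}\;t\,\mathfrak R_t$.

Finally, for $t\le n$ take $k=\lfloor n/t\rfloor\ge n/(2t)$. Then $n\mathfrak R_n\ge kt\,\mathfrak R_{kt}\ge\frac12\sqrt{nt}\,\mathfrak R_t$. Thus $\mathfrak R_t\le2\sqrt{n/t}\,\mathfrak R_n$. Sum over $t$, using $\sum_{t\le n}t^{-1/2}\le2\sqrt n$. ∎

## 4. Two lemmas on random subsamples

The first lemma concerns rules that assign an action to each point of a data set, with arbitrary dependence on the whole set. Inserting a new point into a random subsample extends any such rule to the population and approximately preserves its aggregate statistics.

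**Lemma 6 (insertion).**

(i) *Let $b:\mathcal U\times\mathcal A\to\mathbb R$ take values in an interval of length $L$. Let $a(T,x)\in\mathcal A$ be any rule defined for $x\in T$. Then*
$$
\sup_u\Big[\mathbb E_I\mathbb E_X\,b\big(u,a(S_I+X,X)\big)-\mathbb E_J\operatorname{avg}_{x\in S_J}b\big(u,a(S_J,x)\big)\Big]\preceq\Big(4\mathfrak R_n(b),\frac L{\sqrt2}\Big).
$$

(ii) *Let $h(T,x)\in[0,\infty)$ be any rule defined for $x\in T$. With probability at least $1-\delta$,*
$$
\mathbb E_I\mathbb E_X\big[1-e^{-h(S_I+X,X)}\big]\le\mathbb E_J\operatorname{avg}_{x\in S_J}h(S_J,x)+\frac{2\log(1/\delta)}n .
$$

*Proof.* Choose $i$ uniformly outside $I$. Then $I\cup\{i\}$ has the law of $J$, and $i$ is a uniform element of it. Hence, for every function $G$ and every sample $S$,
$$
\mathbb E_J\operatorname{avg}_{x\in S_J}G(S_J,x)=\mathbb E_I\,\frac1{n-|I|}\sum_{i\notin I}G(S_I+X_i,X_i). \tag{3}
$$
This identity turns an in-sample average into a holdout average.

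(i) By (3), the supremum in the statement is at most $\mathbb E_IY_I$, where
$$
Y_I=\sup_u\Big[\mathbb E_X\,b\big(u,a(S_I+X,X)\big)-\frac1k\sum_{i\notin I}b\big(u,a(S_I+X_i,X_i)\big)\Big]
$$
and $k=n-|I|\ge n/2$.

Fix $I$ and condition on $S_I$. The $k$ actions $a(S_I+X_i,X_i)$ are i.i.d. copies of $a(S_I+X,X)$. Symmetrization and Lemma 5 bound the conditional mean of $Y_I$ by $2\mathfrak R_k(b)\le4\mathfrak R_n(b)$. Changing one action changes $Y_I$ by at most $L/k$. The bounded differences inequality therefore gives
$$
\mathbb Ee^{sY_I}\le\exp\Big(4s\,\mathfrak R_n(b)+\frac{s^2L^2}{8k}\Big).
$$
So $Y_I\preceq(4\mathfrak R_n(b),L/\sqrt2)$ for each $I$. Average over $I$.

(ii) Put
$$
q_I=\mathbb E_X\big[1-e^{-h(S_I+X,X)}\big],\qquad Y_I'=q_I-\frac1k\sum_{i\notin I}h(S_I+X_i,X_i).
$$
Conditional independence gives $\mathbb E[e^{kY_I'}\mid S_I]=e^{kq_I}(1-q_I)^k\le1$. Since $M\le k$, Jensen's inequality gives $\mathbb Ee^{MY_I'}\le1$, and then $\mathbb E\exp(M\,\mathbb E_IY_I')\le1$. Apply Markov's inequality and (3). ∎

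The second lemma concerns rules that output one decision for the whole data set. After averaging, inserting a fresh point hardly changes the decision. This holds even against a test chosen with knowledge of the sample and the fresh point.

**Lemma 7 (stability).** *Let $b:\mathcal U\times\mathcal A\to\mathbb R$ be bounded, with $|b(u,a)-b(u',a)|\le L$ for all $u,u',a$. For any rule $u(T)\in\mathcal U$,*
$$
\Delta:=\mathbb E_X\sup_a\mathbb E_I\big[b(u(S_I),a)-b(u(S_I+X),a)\big]\preceq\Big(8\mathfrak R_n(b)+\frac L{\sqrt n},\ 2L\Big).
$$

*Proof.* Given a multiset $T$, let $H$ retain each element independently with probability $1/2$. Define
$$
\Gamma(T,x)=\sup_a\mathbb E_H\big[b(u(H),a)-b(u(H+x),a)\big]\in[-L,L].
$$

*Step 1: a deterministic bound.* For any $T=\{x_1,\dots,x_t\}$, we claim that
$$
\frac1t\sum_{i=1}^t\Gamma(T-x_i,x_i)\le2\mathfrak R_t(b). \tag{4}
$$
Fix $a_1,\dots,a_t$, and let $H_\sigma=\{x_i:\sigma_i=-1\}$. Conditioning on $\sigma_i$ shows that the expectation defining $\Gamma(T-x_i,x_i)$, evaluated at $a_i$, equals $2\,\mathbb E_\sigma[\sigma_ib(u(H_\sigma),a_i)]$. The sum over $i$ is at most
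$$
2\,\mathbb E_\sigma\sup_u\sum_i\sigma_ib(u,a_i)\le2t\,\mathfrak R_t(b).
$$
Taking the supremum over each $a_i$ proves (4).

*Step 2: concentration.* For $t=1,\dots,n$, put
$$
G_t=\Gamma(S_{[t-1]},X_t),\qquad G_t^{\rm f}=\mathbb E_X\Gamma(S_{[t-1]},X),\qquad G_t^{\rm b}=\frac1t\sum_{i\le t}\Gamma(S_{[t]\setminus\{i\}},X_i).
$$
The variables $G_t^{\rm f}-G_t$ are martingale differences in the natural order.

Let $\mathcal G_t$ be generated by the multiset $S_{[t]}$ and by $X_{t+1},\dots,X_n$. These σ-fields increase as $t$ decreases. The variable $G_t$ is $\mathcal G_{t-1}$-measurable, and exchangeability gives $\mathbb E[G_t\mid\mathcal G_t]=G_t^{\rm b}$. So the variables $G_t-G_t^{\rm b}$ are martingale differences in reverse order.

In both sequences, each difference lies conditionally in an interval of length $2L$. By Hoeffding's lemma, the average of each sequence is $\preceq(0,L)$. By (4) and Lemma 5, $\frac1n\sum_tG_t^{\rm b}\le8\mathfrak R_n(b)$. Therefore
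$$
\frac1n\sum_{t=1}^nG_t^{\rm f}\preceq(8\mathfrak R_n(b),2L). \tag{5}
$$

*Step 3: changing the subsampling law.* Average the left side of (5) over all orderings of $S$, which preserves the bound. Then move the averages over orderings and over $t$ inside the supremum in $\Gamma$, which can only decrease the result. We obtain $\Delta'\preceq(8\mathfrak R_n(b),2L)$, where $\Delta'$ is defined like $\Delta$ with $I$ replaced by the following set $I'$. Draw $t$ uniformly from $\{0,\dots,n-1\}$, draw a uniform $t$-subset of $[n]$, and retain each of its elements with probability $1/2$.

Both $I$ and $I'$ are uniform given their sizes. Let $B\sim\operatorname{Bin}(n,\frac12)$. In a sequence of fair tosses, head number $m+1$ occurs at toss $t+1$ with probability $\frac12\Pr(\operatorname{Bin}(t,\frac12)=m)$. Hence
$$
\Pr(|I'|=m)=\frac1n\sum_{t=0}^{n-1}\Pr\big(\operatorname{Bin}(t,\tfrac12)=m\big)=\frac2n\Pr(B>m).
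$$
For $m<M$ this is at most $1/M=\Pr(|I|=m)$. The total variation distance between $I$ and $I'$ is therefore
$$
\Pr(|I'|\ge M)=\frac2n\,\mathbb E(B-M)_+=\frac1n\,\mathbb E|B-M|\le\frac1{2\sqrt n}.
$$
The integrand in $\Delta$ lies in $[-L,L]$, so $\Delta\le\Delta'+L/\sqrt n$. ∎

## 5. Proof of Theorem 1

### 5.1 The decision-maker

For $u=(\mu,\lambda)$ with $0\le\lambda\le1/\varepsilon$, and $a=(z,\gamma)\in\mathcal Z\times[0,\infty)$, define
$$
b(u,a)=\ell(\mu,z)+\lambda\varepsilon-\min\{1,\lambda\gamma\},
$$
$$
\phi(u,x)=\lambda\varepsilon+\sup_{z:\,c(z,x)<\infty}\big[\ell(\mu,z)-\lambda c(z,x)\big].
$$
The supremum lies in $[0,1]$ because $c(x,x)=0$. Thus $\phi\in[0,2]$. Since $\ell(\mu,z)-1\le0$, we also have
$$
b\big(u,(z,c(z,x))\big)\le\phi(u,x)\quad\text{whenever }c(z,x)<\infty. \tag{6}
$$

*Complexity of $b$.* For fixed $\gamma$, the term $\lambda\varepsilon-\min\{1,\lambda\gamma\}$ stays in $[0,1]$ if $\gamma\le\varepsilon$, and in $[-1,0]$ otherwise. So Lemma 7 applies with $L=2$.

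Given $a_1,\dots,a_n$, order them so that $\gamma_1\ge\dots\ge\gamma_n$, and let $s_k=\sum_{i\le k}\sigma_i$. The vector $(\min\{1,\lambda\gamma_i\})_i$ is nonincreasing with entries in $[0,1]$. It is therefore a convex combination of indicators of initial segments, including the empty one. By the reflection principle,
$$
\mathbb E\sup_\lambda\sum_i\sigma_i\big(\lambda\varepsilon-\min\{1,\lambda\gamma_i\}\big)
\le\mathbb E(s_n)_++\mathbb E\max_{0\le k\le n}(-s_k)\le\tfrac32\,\mathbb E|s_n|\le\tfrac32\sqrt n .
$$
Consequently,
$$
\mathfrak R_n(b)\le\mathfrak R_n(\ell)+\frac3{2\sqrt n}. \tag{7}
$$

*Multipliers.* Fix a nonempty $T$. For $e\ge0$, let $\psi(e)=\sup_{Q\in\mathbb B_e(P_T)}\ell(\mu_T,Q)$. This function is nondecreasing and takes values in $[0,1]$. It is concave because transport plans can be mixed.

Let $\lambda_T\ge0$ be its right derivative at $\varepsilon$. Then $\psi(e)\le\psi(\varepsilon)+\lambda_T(e-\varepsilon)$ for all $e\ge0$. Taking $e=0$ gives $\lambda_T\le1/\varepsilon$. For any destinations $(z_x)_{x\in T}$ with finite average cost $e$,
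$$
\operatorname{avg}_{x\in T}\big[\ell(\mu_T,z_x)+\lambda_T(\varepsilon-c(z_x,x))\big]\le\psi(e)+\lambda_T(\varepsilon-e)\le\psi(\varepsilon).
$$
Put $u(T)=(\mu_T,\lambda_T)$, with $\lambda_\varnothing=0$. Taking the supremum over the destinations gives
$$
\operatorname{avg}_{x\in T}\phi(u(T),x)\le R_{P_T}(\mu_T). \tag{8}
$$

*The risk bound.* Fix $S$, and let $(X,Z)$ be any coupling with $X\sim P$ and $\mathbb E\,c(Z,X)\le\varepsilon$. The multipliers are nonnegative, so
$$
\begin{aligned}
\mathbb E_Z\,\ell(\bar\mu,Z)
&\le\mathbb E_{X,Z}\,\mathbb E_I\big[\ell(\mu_{S_I},Z)+\lambda_{S_I}(\varepsilon-c(Z,X))\big]\\
&\le\mathbb E_{X,Z}\,\mathbb E_I\,b\big(u(S_I),(Z,c(Z,X))\big)\\
&\le\Delta+\mathbb E_X\mathbb E_I\,\phi(u(S_I+X),X).
\end{aligned}
$$
The last line uses (6) and the definition of $\Delta$ in Lemma 7. It does not depend on the coupling, so it bounds $R_P(\bar\mu)$.

By Lemma 7 and (7),
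$$
\Delta\preceq\big(8\mathfrak R_n(\ell)+14/\sqrt n,\ 4\big).
$$
Next, apply Lemma 6(i) to the action $a(T,x)=\phi(u(T),x)\in[0,2]$, tested only by the identity function. A single test function has zero Rademacher complexity. With (8), this gives
$$
\mathbb E_X\mathbb E_I\,\phi(u(S_I+X),X)-v^+\preceq(0,\sqrt2).
$$
Hence $R_P(\bar\mu)-v^+\preceq(8\mathfrak R_n(\ell)+14/\sqrt n,\ 4+\sqrt2)$. Since $\kappa\ge1/\sqrt n$ and $14+\sqrt2(4+\sqrt2)<22$, inequality (2) proves (a) with probability at least $1-\delta/3$.

### 5.2 Nature

Expectations and probabilities involving $X,Z',Z$ in this subsection are conditional on $S$.

*The budget.* Apply Lemma 6(ii) to
$$
h(T,x)=\frac\kappa\varepsilon\int c(z,x)\,K_T(dz\mid x).
$$
By (1), $h$ is finite and its average over any $T$ is at most $\kappa$. Let $Y=\kappa\,c(Z',X)/\varepsilon$, which is finite almost surely. The function $1-e^{-y}$ is concave. So, with probability at least $1-\delta/3$ over $S$,
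$$
\mathbb E[1-e^{-Y}]\le\mathbb E_I\mathbb E_X\big[1-e^{-h(S_I+X,X)}\big]\le\kappa+2\kappa^2\le\kappa e^{2\kappa}. \tag{9}
$$
Nature accepts the proposed move with probability $e^{-2\kappa-Y}$, and a rejected move costs nothing. Using $ye^{-y}\le1-e^{-y}$ and (9), we obtain
$$
\mathbb E\,c(Z,X)=\frac\varepsilon\kappa\,e^{-2\kappa}\,\mathbb E[Ye^{-Y}]\le\varepsilon .
$$
This proves (b). On the same event, the rejection probability is
$$
1-e^{-2\kappa}\,\mathbb Ee^{-Y}=(1-e^{-2\kappa})+e^{-2\kappa}\,\mathbb E[1-e^{-Y}]\le3\kappa. \tag{10}
$$

*The payoff.* Apply Lemma 6(i) with actions $a(T,x)=K_T(\cdot\mid x)$, tests $b(\theta,\nu)=-\ell(\theta,\nu)$, and $L=1$. These tests have complexity $\mathfrak R_n(\ell)$. With probability at least $1-\delta/3$, simultaneously for all $\theta$,
$$
\mathbb E\,\ell(\theta,Z')\ge\mathbb E_J\,\ell(\theta,Q_{S_J})-4\mathfrak R_n(\ell)-\kappa\ge v^--4\mathfrak R_n(\ell)-\kappa .
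$$
By (10), replacing $Z'$ with $Z$ loses at most $3\kappa$. This proves (c).

A union bound over the three events gives (a)–(c) together. If the solver returns $\eta$-equilibria, then $v^+-v^-\le\eta$, and the last assertion follows. ∎

## 6. Proof of Theorem 2

In all three cases, $f(w,w',x)$ is convex and 1-Lipschitz in $w$.

*Affine certificates.* We claim that for every nonempty $T$ there are affine functions $a_{T,x}$, $x\in T$, with linear parts in $B^*$, such that on $W$
$$
f(w_T,\cdot,x)\le a_{T,x},\qquad -D\le a_{T,x}\le2D,\qquad\operatorname{avg}_{x\in T}a_{T,x}\le\eta. \tag{11}
$$

In case (V), take $a_{T,x}(w')=\langle F(w_T,x),w_T-w'\rangle$. Monotonicity gives the first inequality, and the others are immediate.

In cases (M) and (G), the function $\psi_x=f(w_T,\cdot,x)$ is concave and 1-Lipschitz, and it vanishes at $w_T$. Thus $|\psi_x|\le D$. Let $\mathcal A_x$ be the set of functions $a=\alpha+\langle g,\cdot-w_T\rangle$ with $g\in B^*$ and $\psi_x\le a\le2D$ on $W$. As a closed convex subset of $[0,2D]\times B^*$, with the weak-* topology on $B^*$, it is compact.

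The formula $y\mapsto\sup_{w\in W}(\psi_x(w)-\|y-w\|)$ extends $\psi_x$ to a concave 1-Lipschitz function on $E$. By Hahn–Banach, the extension has a supergradient in $B^*$ at each point of $W$. The corresponding supporting function is at most $2D$ on $W$, so it belongs to $\mathcal A_x$. Hence $\psi_x=\min_{a\in\mathcal A_x}a$ pointwise on $W$.

Kneser's minimax theorem [27] permits interchanging minimum and supremum for a biaffine function on two convex sets, provided the minimizing set is compact and the function is continuous on it. Therefore
$$
\min_{(a_x)\in\prod_x\mathcal A_x}\ \sup_{w'\in W}\operatorname{avg}_{x\in T}a_x(w')=\sup_{w'\in W}\operatorname{avg}_{x\in T}\psi_x(w')\le\eta ,
$$
where the product is over the distinct points of $T$. This proves (11).

*The upper bound.* Put $\bar w^X=\mathbb E_I\,w_{S_I+X}$. Lipschitz continuity, convexity and (11) give
$$
f(\bar w,w',X)\le\|\bar w-\bar w^X\|+\mathbb E_I\,f(w_{S_I+X},w',X)\le\|\bar w-\bar w^X\|+\mathbb E_I\,a_{S_I+X,X}(w').
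$$
Thus
$$
\operatorname{Gap}_P(\bar w)\le\mathbb E_X\|\bar w-\bar w^X\|+\sup_{w'\in W}\mathbb E_I\mathbb E_X\,a_{S_I+X,X}(w').
$$

The first term is the quantity $\Delta$ of Lemma 7 for $b(w,g)=\langle g,w\rangle$ on $W\times B^*$, with $L=D$. It is therefore $\preceq(8\mathfrak R_n(W)+D/\sqrt n,\ 2D)$.

For the second term, apply Lemma 6(i) with $b(w',a)=a(w')$ and $L=3D$. Intercepts do not affect Rademacher complexity, so $\mathfrak R_n(b)\le\mathfrak R_n(W)$. By (11), the in-sample averages are at most $\eta$. So the second term is $\preceq(\eta+4\mathfrak R_n(W),\ 3D/\sqrt2)$.

Finally, $\mathfrak R_1(W)=D/2$, so Lemma 5 gives $D/\sqrt n\le2\sqrt2\,\mathfrak R_n(W)$. Altogether,
$$
\operatorname{Gap}_P(\bar w)\preceq\big(\eta+15\,\mathfrak R_n(W),\ (2+3/\sqrt2)D\big).
$$
Both upper bounds follow, since $2\sqrt2+3<6$.

*The lower bound.* Each problem class contains the instance $f(w,w',g)=\langle g,w-w'\rangle$ with observations $g\in B^*$. Take $h=\langle g,w\rangle$ in (M), $h=\langle g_1,p\rangle-\langle g_2,q\rangle$ in (G), and $F\equiv g$ in (V). The gap is then the excess risk of a symmetric linear loss, and Proposition 3 applies. ∎

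## 7. Proofs of the lower bounds

*Proof of Proposition 3.* We use the standard random-sign construction; compare [18]. Let $N=8n$, fix $a_1,\dots,a_N$, and draw signs $\sigma_1,\dots,\sigma_N$. To sample from $P_\sigma$, choose $i\in[N]$ uniformly and output $a_i$ if $\sigma_i=1$, or $a_i^-$ otherwise. Up to a term independent of $u$, the risk under $P_\sigma$ is
$$
\Phi_\sigma(u)=\frac1N\sum_{i=1}^N\sigma_ib(u,a_i).
$$

Let $H$ be the set of indices drawn in the sample. It is independent of $\sigma$, and $|H|\le n$. Given $H$, the signs outside $H$ are independent of $\hat u$. Since $t\mathfrak R_t(b)$ is nondecreasing,
$$
\mathbb E\,\Phi_\sigma(\hat u)=\frac1N\,\mathbb E\sum_{i\in H}\sigma_ib(\hat u,a_i)\ge-\frac nN\,\mathfrak R_n(b)=-\frac{\mathfrak R_n(b)}8 .
$$
For suitable $a_1,\dots,a_N$, the quantity $\mathbb E\inf_u\Phi_\sigma(u)$ is arbitrarily close to $-\mathfrak R_N(b)$. By Lemma 5, $\mathfrak R_N(b)\ge\mathfrak R_n(b)/4$. Subtracting proves the claim. ∎

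*Proof of Proposition 4.* We embed the missing-coordinate example of [20] in a Wasserstein problem. Let $d=5\cdot2^n$, $\tau=1/(4\sqrt d)$ and $\Lambda=2/\tau$. Let $\Theta$ be the Euclidean unit ball of $\mathbb R^d$, and set
$$
\mathcal Z=\big\{(v,y)\in\mathbb R^d\times[0,\Lambda]^d:\ \|v\|_2\le1,\ |v_j|\le y_j/\Lambda\text{ for all }j\big\},
$$
$$
\ell(\theta,(v,y))=\tfrac12+\tfrac25\langle\theta,v-\tau\mathbf 1\rangle .
$$
Since $\|v-\tau\mathbf 1\|_2\le5/4$, the loss lies in $[0,1]$ and $\mathfrak R_n(\ell)\le1/(2\sqrt n)$. Let $P$ be the law of $(0,\Lambda\xi)$, with $\xi$ uniform on $\{0,1\}^d$.

With probability $1-(1-2^{-n})^d\ge1-e^{-5}>0.99$, some coordinate $j$ has $\xi_j=0$ in all $n$ samples. On this event, every $Q\in\mathbb B_1(P_S)$ has $\mathbb E_Qy_j\le1$, because its mean displacement is at most 1. Hence $\mathbb E_Qv_j\le\tau/2$. Increasing $\theta_j$ by $t>0$ therefore lowers $\ell(\theta,Q)$ by at least $t\tau/5$ for every such $Q$. It follows that every minimizer of $R_{P_S}$ has norm 1.

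For any unit vector $\theta$, nature can move $(0,\Lambda\xi)$ to $((\xi_i\theta_i)_i,\Lambda\xi)\in\mathcal Z$ at cost at most 1. Thus
$$
R_P(\theta)\ge\tfrac12+\tfrac25\big(\tfrac12-\tau\sqrt d\big)=\tfrac12+\tfrac1{10},
$$
whereas $R_P(0)=\tfrac12$. ∎

## 8. Scope

Theorem 1 assumes a bounded loss and uses the worst-case Rademacher complexity over $\mathcal Z$. Particular distributions, costs or radii may allow faster rates, such as the realizable and first-order classification rates of [14]. The results reduce population games to empirical games, and do not make a computationally hard empirical game tractable.
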